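\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{hyperref}
\setcitestyle{authoryear,round}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\one}{\mathbf{1}}

\title{An Exchange Proof for Maximal Procurement\\ under a Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal wants as much output as possible from an agent with private costs, and can never pay more than a fixed budget. Immorlica, Wu and Lucier (2024) use optimal control to characterize the best mechanism by a multiplier and a costate. We give a short, self-contained proof that uses neither optimal control nor a duality theorem. The multiplier is the largest ratio of extra output to extra spending, the costate is an explicit function that is nonnegative by definition, and one exchange yields complementary slackness. We also show by example that the original statement needs two qualifications: the terminal condition belongs at the last type that produces, and uniqueness calls for the strict reading of the convexity assumption.
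\end{abstract}

\section{Introduction}

An agency with a fixed appropriation cannot overspend when its supplier turns out to be efficient, and it may gain nothing from money left unspent. Its task is to obtain the most output while keeping every possible payment below a cap. Because the supplier's costs are private, whatever the agency offers to costly suppliers raises the rent of efficient ones, and this rent must also fit under the cap.

\citet{iwl24}, henceforth IWL, model this problem. Their main result (their Theorem~1) says that an optimal mechanism exists, is unique, and solves a system of differential equations together with a budget multiplier $\lambda$ and a costate $\rho$. Their proof relaxes the budget and passes to absolutely continuous schedules by a density argument. It then applies Pontryagin's maximum principle, Arrow's sufficiency theorem and Carath\'eodory's existence theorem. Finally, it locates $\lambda$ with a stability theorem for optimal controls and the intermediate value theorem.

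This paper replaces these steps with one exchange. Start from an optimal schedule, which exists by compactness, and ask for slightly more output from all types up to $\theta$. Per unit requested, expected output rises by the probability $F(\theta)$ of those types, and the largest payment rises by some amount $m(\theta)$. We define
\[
\lambda=\max_\theta \frac{F(\theta)}{m(\theta)},\qquad \rho=\lambda m-F .
\]
The sign of $\rho$, its differential equation and its initial value can be read off this definition. For the remaining conditions, we shrink the whole schedule proportionally and buy back the lost output at the best ratio. This cannot save money at an optimum, and that single inequality gives both complementary slackness and the terminal condition. Beyond basic integration theory, the only result we import is Helly's selection theorem.

Read literally, the statement in IWL is false in two respects, so what we prove is a corrected form of it. First, IWL assert that $\rho$ vanishes at the highest type. This can fail when costly types are shut down, and we prove that $\rho$ vanishes at the last type that produces. No valid case is lost: whenever any costate satisfies the original conditions at an optimum, ours does. Second, IWL assume that the convexity of the cost is increasing in the type. We prove uniqueness when ``increasing'' is strict, and show that uniqueness can fail when it is weak. Everything else is proved under the weak reading.

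After a discussion of earlier work, Section~\ref{sec:model} sets up the model and Section~\ref{sec:optimal} presents the theorem. Section~\ref{sec:variants} gives the two counterexamples, and Section~\ref{sec:conclusion} concludes. The appendix contains the full proof.

\subsection{Literature}

The closest work is IWL, which contains the only earlier proof of the theorem that we know. The model, the system of conditions and the idea of deriving uniqueness from strict convexity are theirs. So is Lemma~\ref{lem:feasible}, an instance of the envelope argument of \citet{bm82} and \citet{ms02}, which we prove again for completeness.

A second line of work treats monotonicity constraints in general screening problems. \citet{gl84} and \citet{h08} use optimal control. Methods that avoid it include ironing \citep{m81,t11,a26}, optimizing over the inverse of the allocation \citep{gls84,ns07}, and truncating the relaxed solution \citep{t24}. In our setting these methods apply to the Lagrangian at a given multiplier. One must then still find the multiplier that exhausts the budget and recover the costate. Our proof does not solve a relaxed problem and needs no ironing theorem.

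Methodologically, our ingredients are familiar. Writing a monotone function as a mixture of steps underlies the extreme-point approach to mechanism design; see \citet{kms21}. First-order conditions on a cone, tested along its generators and along the optimum itself, come from \citet{l69} and are used for monotone allocations by \citet{awa06} and \citet{ab13}. Existence by Helly's theorem is standard, and appears for instance in \citet{t24} and \citet{a26}. Pricing a budget at the best available ratio is the rule for the fractional knapsack problem \citep{d57}. Our contribution is to combine these ideas so that the multiplier is given by a formula and is verified by a single variation.

\section{Model}
\label{sec:model}

The model is that of IWL. An agent privately knows a type $\theta\in\Theta=[\lo,\hi]$, where $\lo<\hi$. The type has a full-support distribution $F$ with density $f$. Producing $x\ge0$ costs the agent $\Psi(x,\theta)$, with $\Psi(0,\theta)=0$. The principal observes output and has a budget $T>0$.

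\begin{assumption}\label{ass:cost}
The cost $\Psi$ is nonnegative, twice continuously differentiable and supermodular. It is strictly increasing in $x$, and strictly increasing in $\theta$ when $x>0$. It is convex in $x$, and $\Psi_{xx}$ is nondecreasing in $\theta$.
\end{assumption}

We use three consequences of this assumption, all resting on the fact that a convex function that is zero at $0$ and positive afterwards is strictly increasing and unbounded.
\begin{enumerate}
\item[(a)] $\Psi(\cdot,\lo)$ is unbounded, and $\Psi_x(y,\lo)>0$ for $y>0$.
\item[(b)] For $\theta<\theta'$, the difference $\Psi(\cdot,\theta')-\Psi(\cdot,\theta)$ is convex and strictly increasing.
\item[(c)] $\Psi_\theta(\cdot,\theta)$ is nonnegative, nondecreasing and convex, being a limit of positive multiples of such differences.
\end{enumerate}
We call costs \emph{strictly ranked} if the differences in (b) are strictly convex. This holds if $\Psi_{xx}$ is strictly increasing in $\theta$. It also holds if $\Psi=\theta\Gamma(x)$ with $\Gamma$ strictly convex.

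A mechanism is a pair of functions $x,t:\Theta\to\mathbb{R}_+$, and the principal solves
\begin{align}
\max_{x,t}\quad & V(x):=\int_\Theta x(\theta)f(\theta)\,d\theta \label{prob}\\
\text{subject to}\quad
& t(\theta)-\Psi(x(\theta),\theta)\ge t(\theta')-\Psi(x(\theta'),\theta) && \forall\,\theta,\theta'\in\Theta, \tag{IC}\\
& t(\theta)-\Psi(x(\theta),\theta)\ge0 && \forall\,\theta\in\Theta, \tag{IR}\\
& t(\theta)\le T && \forall\,\theta\in\Theta. \tag{B}
\end{align}

A density is determined only almost everywhere. To make pointwise statements meaningful, we take $f$ to equal the left derivative of $F$ wherever that exists, and the right derivative at $\lo$. A continuous density already has this property.

\section{Optimal Mechanisms}
\label{sec:optimal}

We first reduce the constraints to monotonicity and one inequality. We then state the theorem, outline its proof, and derive its implications for pooling and exclusion. For a nonincreasing $x$, let
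\[
B(x)=\Psi(x(\lo),\lo)+\int_{\lo}^{\hi}\Psi_\theta(x(s),s)\,ds .
\]

\begin{lemma}\label{lem:feasible}
A mechanism satisfies \textup{(IC)}, \textup{(IR)} and \textup{(B)} if and only if $x$ is nonincreasing and, for some constant $u$ with $0\le u\le T-B(x)$,
\begin{equation}\label{eq:transfer}
t(\theta)=u+\Psi(x(\theta),\theta)+\int_\theta^{\hi}\Psi_\theta(x(s),s)\,ds \qquad \forall\,\theta\in\Theta .
\end{equation}
\end{lemma}

Thus $B(x)$ is the smallest budget that supports $x$. Replacing $x$ by its left limit at each $\theta>\lo$ affects only countably many types and changes neither $V$ nor $B$. It merely breaks the tie of a type who is indifferent at a jump. We adopt this tie-breaking rule throughout, including in the statement of uniqueness. A \emph{schedule} is accordingly a nonincreasing, left-continuous function $x:\Theta\to\mathbb{R}_+$, and problem \eqref{prob} is to maximize $V(x)$ over schedules with $B(x)\le T$.

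Given a schedule $x$ with $x(\lo)>0$, define
\begin{equation}\label{eq:m}
m(\theta)=\Psi_x(x(\lo),\lo)+\int_{\lo}^{\theta}\Psi_{x\theta}(x(s),s)\,ds,
\qquad
\theta^*=\sup\{\theta:x(\theta)>0\}.
\end{equation}
Here $m(\theta)$ is the marginal budget cost of raising the output of all types in $[\lo,\theta]$, and $\theta^*$ marks the last type that produces.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:cost}, problem \eqref{prob} has a solution, which is unique if costs are strictly ranked. A feasible mechanism $(x,t)$ is optimal if and only if there are a number $\lambda\ge0$ and a nonnegative, absolutely continuous function $\rho$ such that
\begin{gather}
\rho(\theta)>0\implies \dot x(\theta)=0, \label{c:slack}\\
\dot\rho(\theta)=\lambda\Psi_{x\theta}(x(\theta),\theta)-f(\theta)\quad\text{wherever $\rho$ is differentiable}, \label{c:evol}\\
\rho(\theta^*)=0, \label{c:term}\\
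\rho(\lo)=\lambda\Psi_x(x(\lo),\lo), \label{c:init}\\
t(\lo)=B(x)=T. \label{c:budget}
\end{gather}
At an optimum, these conditions hold with $\lambda=\max_\Theta F/m>0$ and $\rho=\lambda m-F$.
\end{theorem}

Condition \eqref{c:slack} is asserted at every type, so $x$ is constant on each interval where $\rho>0$. The system in IWL is \eqref{c:slack}--\eqref{c:budget} with $\hi$ in place of $\theta^*$. Corollary~\ref{cor:terminal} below recovers that form in every case in which it is true.

The proof has three steps. First, Helly's theorem gives an optimal schedule $x$, and $x$ spends the whole budget because otherwise we could add a constant to it.

Second, we make the exchange. Let $\one_\tau$ be the indicator of $[\lo,\tau]$, where $\tau$ maximizes $F/m$, and move from $x$ toward the multiple of $\one_\tau$ that has the same expected output. The schedule $x$ is itself a mixture of steps $\one_\theta$, and $\rho(\theta)$ measures how far the step $\one_\theta$ falls short of the best ratio. The move therefore saves money unless $\rho$ vanishes on all the steps that $x$ uses. This is what \eqref{c:slack} and \eqref{c:term} say.

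Third, the convex functional $B$ lies above its tangent. This gives sufficiency, and the case of equality gives uniqueness.

\subsection{Pooling and Exclusion}

Let $(x,t)$ be optimal, with $\lambda$ and $\rho$ as in the last sentence of Theorem~\ref{thm:main}. The pooling result of IWL follows just as it does in their paper.

\begin{corollary}[Pooling]
There is a type $\hat\theta>\lo$ such that $x$ is constant and $t=T$ on $[\lo,\hat\theta]$.
\end{corollary}
\begin{proof}
Since $\rho(\lo)>0$, condition \eqref{c:slack} makes $x$ constant near $\lo$. By (IC), types with equal output receive equal transfers, and $t(\lo)=T$.
\end{proof}

\begin{corollary}[Terminal Condition]\label{cor:terminal}
We have $\rho(\hi)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] every type below $\hi$ produces;
\item[(ii)] $\Psi_x(0,\theta)$ does not depend on $\theta$, as when $\Psi=\theta x^2$;
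\item[(iii)] some number $\tilde\lambda$ and some nonnegative, absolutely continuous $\tilde\rho$ satisfy \eqref{c:evol}, \eqref{c:init} and $\tilde\rho(\hi)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $\theta^*=\hi$. In case (ii), $\Psi_{x\theta}(0,\cdot)=0$. If $\theta^*<\hi$, then \eqref{c:evol} and \eqref{c:term} would give $\rho(\hi)=F(\theta^*)-1<0$, so again $\theta^*=\hi$. In case (iii), integration gives $\tilde\rho=\tilde\lambda m-F$. This function is nonnegative and has a zero, so $\tilde\lambda=\max F/m=\lambda$ and $\tilde\rho=\rho$.
\end{proof}

\section{Variants}
\label{sec:variants}

This section shows that neither qualification in Theorem~\ref{thm:main} can be dropped. The examples play no role in the proof.

\subsection{Terminal Condition at the Highest Type}

Let $\Theta=[1,10]$, $f(\theta)=10/(9\theta^2)$, $\Psi(x,\theta)=\theta(x+x^2)$ and $T=1/2$. Assumption~\ref{ass:cost} holds and costs are strictly ranked. Every feasible schedule has $0\le x\le1/2$, so \eqref{eq:m} gives $\theta\le m(\theta)\le2\theta$. Conditions \eqref{c:evol} and \eqref{c:init} force $\rho=\lambda m-F$. If $\rho(10)=0$, then $\lambda=1/m(10)\le1/10$, and hence
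\[
\rho(2)\le\frac{4}{10}-\frac59<0 .
\]
So no feasible schedule has a nonnegative costate that vanishes at $\hi$. The reason is that the constraint $x\ge0$ binds. IWL include a multiplier for this constraint when the principal values money (their Theorem~2), but omit it from their Theorem~1.

\subsection{Weakly Ranked Costs}

Let $\Theta=[1,3]$, with $f=4/5$ on $[1,2]$ and $f=1/5$ on $(2,3]$. Let $\Psi(x,\theta)=x^2+\theta x$ and $T=7/2$. Assumption~\ref{ass:cost} holds and $\Psi$ is strictly convex in $x$, but $\Psi_{xx}$ does not vary with $\theta$. Here $B(x)=x(1)^2+x(1)+\int_1^3x$, so every feasible schedule satisfies
\[
5V(x)=\int_1^3x+3\int_1^2x\;\le\; B(x)+2x(1)-x(1)^2\;\le\; T+1 .
\]
Any schedule with $x=1$ on $[1,2]$ and $\int_2^3x=1/2$ is feasible and attains this bound. Two such schedules are obtained by setting $x(\theta)=1/2$ or $x(\theta)=3-\theta$ on $(2,3]$. The optimum is therefore not unique, even up to null sets.

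\section{Conclusion}
\label{sec:conclusion}

The optimal mechanism under an ex-post budget buys output only through those thresholds that have the best ratio of marginal output to marginal spending. That ratio is the multiplier, and the shortfall from it is the costate. Defining them this way reduces the characterization of IWL to one variation, which handles jumps, pooling and exclusion together. The argument relies on there being a single budget inequality. It would be interesting to know what replaces the ratio when several agents share the budget.

\appendix
\section{Appendix: Supplemental Material}

\subsection{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Let $U(\theta)=t(\theta)-\Psi(x(\theta),\theta)$. The two incentive constraints between types $\theta<\theta'$ read
\begin{equation}\label{eq:ic}
\int_\theta^{\theta'}\Psi_\theta(x(\theta'),s)\,ds\;\le\; U(\theta)-U(\theta')\;\le\;\int_\theta^{\theta'}\Psi_\theta(x(\theta),s)\,ds .
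\end{equation}
By (b), these inequalities force $x(\theta')\le x(\theta)$, so $x$ is nonincreasing and bounded. They then show that $U$ is Lipschitz, with derivative $-\Psi_\theta(x(\theta),\theta)$ at each continuity point of $x$. Integrating gives \eqref{eq:transfer} with $u=U(\hi)$. Conversely, if $x$ is nonincreasing, then \eqref{eq:transfer} implies \eqref{eq:ic} by (c).

Now suppose (IC) holds. Then $U$ is nonincreasing, so (IR) is equivalent to $u\ge0$. Also $t(\lo)-t(\theta)\ge\Psi(x(\lo),\lo)-\Psi(x(\theta),\lo)\ge0$, so (B) is equivalent to $t(\lo)=u+B(x)\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with an identity. Fix a schedule $x$ with $x(\lo)>0$. The function $m$ in \eqref{eq:m} is absolutely continuous, and it is positive by (a) and supermodularity. Define the linear functional
\[
L(h)=\Psi_x(x(\lo),\lo)\,h(\lo)+\int_{\lo}^{\hi}\Psi_{x\theta}(x(s),s)\,h(s)\,ds .
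\]
Schedules are bounded, so we may differentiate under the integral sign: for any schedule $z$, the right derivative of $B(x+\varepsilon(z-x))$ at $\varepsilon=0$ is $L(z-x)$.

Each schedule $z$ is a mixture of steps, $z=\int\one_\theta\,d\nu_z(\theta)$, where $\nu_z$ is the finite Stieltjes measure on $\Theta$ with $\nu_z([\theta,\hi])=z(\theta)$. Since $V(\one_\theta)=F(\theta)$ and $L(\one_\theta)=m(\theta)$, Fubini's theorem gives, for any number $\lambda$,
\begin{equation}\label{eq:identity}
\lambda L(z)-V(z)=\int_\Theta\rho\,d\nu_z,\qquad\text{where }\rho=\lambda m-F .
\end{equation}

\medskip\noindent\emph{Step 1: Existence.}
The zero schedule is feasible. Every feasible schedule has $\Psi(x(\lo),\lo)\le T$, so by (a) the feasible schedules are uniformly bounded. Helly's theorem states that a uniformly bounded sequence of nonincreasing functions on an interval has a subsequence converging at every point \citep[Exercise~7.13]{r76}. Apply it to a maximizing sequence. Both $V$ and $B$ pass to the limit by dominated convergence, so the limit, made left-continuous, is optimal.

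Every optimal schedule has $B(x)=T$, since otherwise $x+\varepsilon$ would be feasible and better for small $\varepsilon>0$. Hence $u=0$ in \eqref{eq:transfer}, and \eqref{c:budget} holds. Since $B(0)=0$, we also have $x(\lo)>0$.

\medskip\noindent\emph{Step 2: Necessity.}
Let $x$ be optimal. Let $\tau$ maximize the continuous function $F/m$, and put $\lambda=F(\tau)/m(\tau)>0$ and $\rho=\lambda m-F$. Then $\rho$ is nonnegative and absolutely continuous, and it satisfies \eqref{c:init}.

Let $z=\bigl(V(x)/F(\tau)\bigr)\one_\tau$. For $\varepsilon\in[0,1]$, the schedule $x+\varepsilon(z-x)$ has the same expected output as $x$. It must therefore cost at least $T=B(x)$, or else it would be an optimal schedule with a slack budget. Differentiating at $\varepsilon=0$, and using $\lambda L(z)=V(x)$ and \eqref{eq:identity},
\[
0\le\lambda L(z-x)=V(x)-\lambda L(x)=-\int_\Theta\rho\,d\nu_x .
\]
As $\rho$ is continuous and nonnegative, it vanishes on the support of $\nu_x$. The schedule $x$ is locally constant off this support, which gives \eqref{c:slack}. The largest point of the support is $\theta^*$, which gives \eqref{c:term}.

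Finally, $m$ has left derivative $\Psi_{x\theta}(x(\theta),\theta)$ at every $\theta>\lo$, because $x$ is left-continuous. The same formula gives its right derivative at $\lo$, because $\rho(\lo)>0$ makes $x$ constant near $\lo$. So wherever $\rho$ is differentiable, $F=\lambda m-\rho$ has the corresponding one-sided derivative, and \eqref{c:evol} holds.

\medskip\noindent\emph{Step 3: Sufficiency and uniqueness.}
Suppose $x,\lambda,\rho$ satisfy the conditions of the theorem. Then $x(\lo)>0$ by \eqref{c:budget}. Integrating \eqref{c:evol} from \eqref{c:init} gives $\rho=\lambda m-F$, and $\lambda>0$ because $\rho(\hi)\ge0$. By \eqref{c:slack}, $x$ is constant on each component of the relatively open set $\{\rho>0\}$, so $\nu_x$ gives this set no mass except possibly an atom at $\hi$. But an atom at $\hi$ means that $\theta^*=\hi$, and then $\rho(\hi)=0$ by \eqref{c:term}. Thus $\int\rho\,d\nu_x=0$. For any feasible schedule $z$,
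\begin{equation}\label{eq:chain}
V(z)-V(x)\;\le\;\lambda L(z-x)\;\le\;\lambda\bigl(B(z)-B(x)\bigr)\;\le\;0 .
\end{equation}
The first inequality is \eqref{eq:identity} with $\int\rho\,d\nu_z\ge0$. The second holds because the convex functions $\Psi(\cdot,\lo)$ and $\Psi_\theta(\cdot,s)$ lie above their tangents at $x(\lo)$ and $x(s)$. Hence $x$ is optimal.

Now let costs be strictly ranked, and let $x$ and $z$ both be optimal. By Step~2, \eqref{eq:chain} applies, and it holds with equality throughout. So for almost every $s$, the function $\Psi_\theta(\cdot,s)$ is affine between $x(s)$ and $z(s)$. Suppose $x(\theta)\ne z(\theta)$ for some $\theta>\lo$. By left-continuity, there are a type $\theta'<\theta$ and a nondegenerate interval $I$ that lies between $x(s)$ and $z(s)$ for all $s\in[\theta',\theta]$. Then
\[
\Psi(\cdot,\theta)-\Psi(\cdot,\theta')=\int_{\theta'}^{\theta}\Psi_\theta(\cdot,s)\,ds
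\]
is affine on $I$, contradicting strict ranking. Thus $x=z$ on $(\lo,\hi]$. The equality $B(x)=B(z)$ then gives $x(\lo)=z(\lo)$, and \eqref{eq:transfer} with $u=0$ determines the transfers.
\end{proof}

\end{document}
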